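\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\title{\bf Multi-bump solutions for the Choquard equation with deepening potential well: the quadratic and sublinear cases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Choquard equation
$$
-\Delta u+(\lambda a(x)+b(x))u=\big(|x|^{-\mu}*|u|^p\big)|u|^{p-2}u\quad\mbox{in }\R^N,
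$$
where $\frac{2N-\mu}{N}\le p<\frac{2N-\mu}{N-2}$ and $a\ge0$ vanishes on $k$ disjoint wells. For $N=3$ and $p>2$, Alves, N\'obrega and Yang showed that each nonempty set of wells carries a positive solution which converges, as $\lambda\to\infty$, to a least energy solution with a bump in each chosen well. We obtain solutions with this limit for every $p\ne2$, and we show that positivity is lost when $p<2$, unless all the wells are chosen. For $p=2$ their statement is true for distant wells but false in general, already for $N=3$, $\mu=1$. In that case we find, for any configuration of wells, arbitrarily many solutions with $k$ bumps.
\end{abstract}

\section{Introduction}

The Choquard equation
$$
-\Delta u+V(x)u=\big(|x|^{-\mu}*|u|^p\big)|u|^{p-2}u\quad\mbox{in }\R^N
$$
is, for $N=3$, $\mu=1$ and $p=2$, Pekar's model of the polaron, also called the Schr\"odinger--Newton equation. Its variational study began with Lieb \cite{Lieb} and Lions \cite{Lions}; see \cite{MSguide} for a survey. Here we deal with the deepening well problem
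$$
-\Delta u+(\lambda a(x)+b(x))u=\big(K*|u|^p\big)|u|^{p-2}u\quad\mbox{in }\R^N,\qquad K(x)=|x|^{-\mu}.\eqno{(C)_\lambda}
$$
Throughout, $N\ge3$, $0<\mu<N$, $\lambda\geq1$ and
\begin{equation}\label{range}
\frac{2N-\mu}{N}\le p<\frac{2N-\mu}{N-2}.
\end{equation}
We assume that $b\in L^\infty(\R^N)$ and $\inf b>0$. The function $a\ge0$ is continuous, $|\{a\le M_0\}|<\infty$ for some $M_0>0$, and $a^{-1}(0)=\overline\Omega$. Here $\Omega$ is a smooth bounded open set whose components $\Omega_1,\dots,\Omega_k$, $k\ge2$, have disjoint closures.

For the local equation, deepening wells were studied by Bartsch and Wang \cite{BW}, and Ding and Tanaka \cite{DT} found a positive solution concentrating on any prescribed set of wells. Alves, N\'obrega and Yang \cite[Theorem 1.2]{ANY} proved the corresponding theorem for $(C)_\lambda$ with $N=3$, $b=1$ and $2<p<6-\mu$. They pointed out that their method does not reach $p\le2$, a range which includes the physical case. Their theorem has been carried over to general nonlinearities \cite{GH}, to magnetic fields \cite{JR}, and to a critical equation with a logarithmic term \cite{TZ}. Concentrating solutions with $p<2$ are known in the semiclassical regime \cite{CT,ZYC}. As far as we know, the multi-bump problem for $(C)_\lambda$ with $p\le2$ has remained open.

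To state the results, let $E_\lambda$ be the space of all $u\in H^1(\R^N)$ for which
$$
\|u\|_\lambda^2=\int_{\R^N}\big(|\nabla u|^2+(\lambda a+b)u^2\big)\,dx
$$
is finite, and put
$$
D(f,g)=\int_{\R^N}(K*f)g\,dx,\qquad\Phi(u)=D(|u|^p,|u|^p),\qquad I_\lambda(u)=\frac12\|u\|_\lambda^2-\frac1{2p}\Phi(u).
$$
Solutions of $(C)_\lambda$ are the critical points of $I_\lambda$. On $H=H_0^1(\Omega)\subset E_\lambda$ the norm and the functional do not depend on $\lambda$, and we write them as $\|\cdot\|$ and $I$. For $u\in H$ let $u_j=u1_{\Omega_j}$ and $\Gamma(u)=\{j:u_j\ne0\}$. Given a nonempty $\Gamma\subset\{1,\dots,k\}$, let $\Omega_\Gamma=\bigcup_{j\in\Gamma}\Omega_j$. The limit problem is
$$
-\Delta u+bu=\big(K*|u|^p\big)|u|^{p-2}u\ \mbox{ in }\Omega_\Gamma,\qquad u\in H_0^1(\Omega_\Gamma).\eqno{(C)_{\infty,\Gamma}}
$$
Its solutions, extended by zero, are critical points of $I$ on all of $H$. As in \cite{ANY}, set
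$$
\cM_\Gamma=\{u\in H:\Gamma(u)=\Gamma,\ I'(u)u_j=0\mbox{ for all }j\in\Gamma\},\qquad c_\Gamma=\inf_{\cM_\Gamma}I.
$$
The elements of $\cL_\Gamma=\{w\in\cM_\Gamma:I(w)=c_\Gamma\}$ are called least energy solutions.

\begin{theorem}\label{T1}
Every $w\in\cL_\Gamma$ solves $(C)_{\infty,\Gamma}$ and is either positive or negative in each $\Omega_j$, $j\in\Gamma$. If $p\ne2$, or if $\Gamma$ has one element, then $\cL_\Gamma$ is nonempty and compact in $H$.
\end{theorem}

For $e\in\{-1,1\}^\Gamma$ let $\cL_\Gamma^e$ be the set of $w\in\cL_\Gamma$ with $e_jw>0$ in $\Omega_j$ for all $j\in\Gamma$. Our main result is the following.

\begin{theorem}\label{T2}
Let $p$ satisfy \eqref{range}, let $\Gamma\ne\emptyset$ and let $e\in\{-1,1\}^\Gamma$. If $p=2$, assume that $\cL_\Gamma$ is nonempty and compact. Then for all large $\lambda$ the problem $(C)_\lambda$ has a solution $u_\lambda$ such that
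$$
\min_{w\in\cL_\Gamma^e}\|u_\lambda-w\|_\lambda\to0\quad\mbox{as }\lambda\to\infty.
$$
In particular, for every $p\ne2$ and all large $\lambda$ there are at least $3^k-1$ nontrivial solutions, one for each choice of wells and signs.
\end{theorem}

We next decide when these solutions are positive. A \emph{positive limit} is an $H^1(\R^N)$-limit of positive solutions of $(C)_{\lambda_n}$ with $\lambda_n\to\infty$. For $p=2$ and $u\in H$, let $\sigma_j(u)$ be the first Dirichlet eigenvalue of $-\Delta+b-K*u^2$ in $\Omega_j$.

\begin{theorem}\label{T3}
In Theorem \ref{T2} take $e=(1,\dots,1)$, and let $\lambda$ be large.
\begin{enumerate}
\item[(i)] If $p>2$, then $u_\lambda>0$.
\item[(ii)] If $p<2$, every nonzero positive limit is positive in all of $\Omega$. Hence $u_\lambda$ changes sign if $\Gamma\ne\{1,\dots,k\}$. If $\Gamma=\{1,\dots,k\}$, it can be chosen positive.
\item[(iii)] If $p=2$, every positive limit $u$ satisfies $\sigma_j(u)\ge0$ for all $j$. Conversely, $u_\lambda>0$ if $\sigma_j(w)>0$ for all $w\in\cL_\Gamma$ and $j\notin\Gamma$.
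\end{enumerate}
\end{theorem}

For $p=2$, which in \eqref{range} requires $\mu<4$, the answer depends on the wells. Let $\nu_j$ be the first Dirichlet eigenvalue of $-\Delta+b$ in $\Omega_j$, let $L=\operatorname{diam}\Omega$, and let $d_0=\min_{i\ne j}\dist(\Omega_i,\Omega_j)$.

\begin{theorem}\label{T4}
Let $p=2$.
\begin{enumerate}
\item[(i)] Suppose that $d_0^\mu\min_j\nu_j^2>4\sum_jc_{\{j\}}$. Then, for every $\Gamma$, the set $\cL_\Gamma$ is nonempty and compact and the solution $u_\lambda$ in Theorem \ref{T3} is positive. Thus there are at least $2^k-1$ positive solutions for large $\lambda$.
\item[(ii)] Suppose that $\mu<2$ and $\nu_j^{1-\mu/2}>\big(\frac{2L}{N-2}\big)^\mu\nu_1$ for $j=2,\dots,k$. Then every positive limit vanishes outside $\Omega_1$, and $\cL_\Gamma=\emptyset$ whenever $\Gamma\supsetneq\{1\}$.
\end{enumerate}
\end{theorem}

\begin{remark}\rm
Let $b=1$. Condition (i) holds once the wells are translated far apart, and condition (ii) holds if $\Omega_1$ is fixed and the other wells are small balls with fixed centres. So \cite[Theorem 1.2]{ANY} does not extend as stated to any $p<2$, nor to $p=2$, $\mu=1$. Part (ii) also shows that $p=2$ must be removed from \cite[Theorem 1.1]{ANY}: for this exponent the maximum in \cite[Lemma 2.1]{ANY} can lie on the boundary of the quadrant.
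\end{remark}

When least energy solutions do not exist, multi-bump solutions can still be found at higher levels. We say that $\Gamma$ is \emph{realized at high energy} if for every $M>0$ there is a family of solutions $u_\lambda$, defined for all large $\lambda$ and bounded in $\|\cdot\|_\lambda$, with the following property. Every sequence $\lambda_n\to\infty$ has a subsequence along which $u_{\lambda_n}$ converges in $H^1(\R^N)$ to a solution $u$ of $(C)_{\infty,\Gamma}$ with $\Gamma(u)=\Gamma$ and $\|u\|\ge M$.

\begin{theorem}\label{T5}
Let $p=2$.
\begin{enumerate}
\item[(i)] The set $\{1,\dots,k\}$ is realized at high energy. In particular, the number of solutions with $k$ bumps tends to infinity with $\lambda$.
\item[(ii)] For almost every $\beta\in(0,\infty)^k$, if $b$ is replaced by $b+\sum_j\beta_j1_{\Omega_j}$, then every nonempty $\Gamma$ is realized at high energy.
\end{enumerate}
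\end{theorem}

\begin{remark}\rm
Thus $(C)_\lambda$ has at least $2^k-1$ multi-bump solutions in the whole range \eqref{range}, and each set of wells occurs unless $p=2$ and $1<|\Gamma|<k$. In that case we obtain $\Gamma$ only under the hypothesis of Theorem \ref{T2}, or for generic $b$. We do not know whether it always occurs. We also leave undecided the borderline $\sigma_j(w)=0$ in Theorem \ref{T3}(iii), and whether counterexamples as in Theorem \ref{T4}(ii) exist for every $\mu\geq 2$.
\end{remark}

The difficulty for $p\le2$ is that a least energy solution need not minimize the energy in the directions of an empty well. For $p<2$ the energy decreases along all these directions. We use instead the fact that $I$ is invariant under a change of sign in the empty wells, so that $I_\lambda$ is almost invariant. If $I_\lambda$ had no critical point near $\cL_\Gamma$, composing its descending flow with the reflected flow would give equivariant spheres of large dimension below the level $c_\Gamma$. A Borsuk--Ulam argument excludes this. The idea is related to Smith theory and to perturbation from symmetry \cite{BB,DL}.

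Several other ingredients are borrowed. The concavity in Section 2 comes from \cite{GS} and was used in \cite{ANY}. The {\L}ojasiewicz--Simon inequality \cite{Simon} was applied to positive solutions of non-analytic equations in \cite{FS}. Ground state inequalities were used as obstructions for the Choquard equation in \cite{MSsemi}. The combination of Morse indices with semiclassical eigenvalue bounds goes back to \cite{BL,Tanaka}.

We write $|\cdot|_s$ for the $L^s$ norm, and we set $2^*=\frac{2N}{N-2}$ and $q=\frac{2Np}{2N-\mu}\in[2,2^*)$.

\begin{proposition}[Hardy--Littlewood--Sobolev, see \cite{LL}]\label{HLS}
If $1<s<t<\infty$ and $\frac1t=\frac1s-\frac{N-\mu}N$, then $|K*f|_t\le C|f|_s$. The form $D$ is positive definite on $L^{q/p}(\R^N)$, and $|D(f,g)|\le C|f|_{q/p}|g|_{q/p}$.
\end{proposition}

Since $p>1$, it follows that $\Phi\in C^1(L^q(\R^N))$, and that $\Phi$ and $\Phi'$ are bounded and uniformly continuous on bounded sets. Once $\Gamma$ is fixed, we put
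$$
X=H_0^1(\Omega_\Gamma),\qquad Z=H_0^1(\Omega\setminus\Omega_\Gamma),\qquad E_\lambda=X\oplus Z\oplus Y,
$$
where $Y$ is the orthogonal complement of $H$, and we write $u=u_X+u_Z+u_Y$. This orthogonal splitting does not depend on $\lambda$.

Section 2 treats the limit problem, and Sections 3 and 4 contain the compactness results. In Section 5 we study the level $c_\Gamma$ and prepare the topological argument. Theorem \ref{T2} is proved in Section 6, Theorems \ref{T3} and \ref{T4} in Section 7, and Theorem \ref{T5} in Section 8.

\section{The problem $(C)_{\infty,\Gamma}$}

\begin{lemma}\label{reg}
A set of critical points of $I$ which is bounded in $H$ is relatively compact in $C^1(\overline\Omega)$, and hence in $H$.
\end{lemma}

\begin{proof}
Let $u$ be a critical point with $u\in L^r(\Omega)$, $r\ge2^*$. Then $K*|u|^p\in L^t(\Omega)$ whenever $\frac1t>\max\{0,\frac pr-\frac{N-\mu}N\}$. Elliptic $L^s$ estimates and the Sobolev inequality give $u\in L^{r_1}(\Omega)$ whenever $\frac1{r_1}>\max\{0,\frac1r-\theta_0\}$, where
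$$
\theta_0=\min\Big\{\frac{N+2-\mu}N-\frac{2p-2}{2^*},\ \frac2N-\frac{(p-2)_+}{2^*}\Big\}.
$$
By \eqref{range}, $\theta_0>0$. After finitely many steps we get bounds in every $L^r(\Omega)$ with $r<\infty$, and then in every $W^{2,s}(\Omega)$. They depend only on a bound for $\|u\|$.
\end{proof}

Suppose now that $p\ge2$. For $v\in H$ with $\Gamma(v)=\Gamma$ and $s\in[0,\infty)^\Gamma$ put
$$
G_v(s)=I\Big(\sum_js_j^{1/p}v_j\Big)=\frac12\sum_js_j^{2/p}\|v_j\|^2-\frac1{2p}\sum_{i,j}s_is_jD(|v_i|^p,|v_j|^p).
$$
Since $D$ is positive definite, $G_v$ is strictly concave and tends to $-\infty$ at infinity. Its unique maximum point $s(v)$ depends continuously on $v$. Let
$$
\pi(v)=\sum_js_j(v)^{1/p}v_j,\qquad\Psi(v)=I(\pi(v))=\max G_v.
$$
If $u=\sum_js_j^{1/p}v_j$ with all $s_j>0$, then $I'(u)u_j=ps_j\partial_jG_v(s)$. Consequently $v\in\cM_\Gamma$ if and only if $s(v)=\mathbf1=(1,\dots,1)$. Moreover, $\pi(v)\in\cM_\Gamma$ whenever all $s_j(v)>0$. The last condition is open, so
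\begin{equation}\label{Psi}
\Psi=I\ \mbox{ on }\cM_\Gamma,\qquad\Psi\ge c_\Gamma\ \mbox{ in a neighbourhood of }\cM_\Gamma\mbox{ in }X.
\end{equation}

\begin{lemma}\label{min}
Let $p\ge2$. If $v$ is a local minimizer of $\Psi$, then $I'(\pi(v))=0$. The function $\Psi$ has a global minimizer $v$, and if all $s_j(v)$ are positive, then $\pi(v)\in\cL_\Gamma$.
\end{lemma}

\begin{proof}
Let $v$ be a local minimizer, let $\phi\in X$, and put $s(t)=s(v+t\phi)$. For small $t$ of either sign,
$$
0\le\Psi(v+t\phi)-\Psi(v)\le G_{v+t\phi}(s(t))-G_v(s(t))=t\sum_js_j(v)^{1/p}I'(\pi(v))\phi_j+o(t).
$$
Hence $I'(\pi(v))\phi_j=0$ if $s_j(v)>0$. The same is trivially true if $s_j(v)=0$.

Take a minimizing sequence with $\|v_{n,j}\|=1$ for all $j\in\Gamma$, and assume that $v_n\rightharpoonup v$. We have
$$
\Psi(v_n)\ge\max_{t\ge0}I(tv_{n,j})=\frac{p-1}{2p}\Phi(v_{n,j})^{-1/(p-1)},
$$
so $\Phi(v_{n,j})$ stays away from zero and $v_j\ne0$. Since $G_v(s)\le\liminf G_{v_n}(s)$ for every $s$, the function $v$ is a minimizer. By \eqref{Psi}, $\Psi(v)\le c_\Gamma$, which gives the last assertion.
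\end{proof}

\subsection{Proof of Theorem \ref{T1}}

Let $p\ge2$. By \eqref{Psi} every $w\in\cL_\Gamma$ is a local minimizer of $\Psi$, so it is a solution. If $p>2$, then $\partial_jG_v=+\infty$ where $s_j=0$. So all $s_j(v)$ are positive, and $\cL_\Gamma\ne\emptyset$. On $\cL_\Gamma$ we have $\|w\|^2=\frac{2p}{p-1}c_\Gamma$ and
$$
\|w_j\|^2=D(|w|^p,|w_j|^p)\le C\|w_j\|^p.
$$
Thus $\|w_j\|$ is bounded below, and $\cL_\Gamma$ is compact by Lemma \ref{reg}. If $p=2$ and $\Gamma$ has one element, then $s(v)>0$ and $\|w\|^2=4c_\Gamma$, and the same conclusions follow.

Let $p<2$, and let $\cN_\Gamma=\{u\in X\setminus\{0\}:I'(u)u=0\}$, which contains $\cM_\Gamma$. Minimizing $I$ on $\cN_\Gamma$ amounts to maximizing $\Phi(u)/\|u\|^{2p}$ on $X\setminus\{0\}$. Minimizers exist because $X$ embeds compactly in $L^q$. They are solutions, and they form a compact set. Suppose that a minimizer $w$ has $w_j=0$ for some $j\in\Gamma$. For $0\ne\phi\in H_0^1(\Omega_j)$ and $t\downarrow0$,
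$$
\Phi(w+t\phi)\ge\Phi(w)+2t^pD(|w|^p,|\phi|^p),\qquad\|w+t\phi\|^{2p}=\|w\|^{2p}+O(t^2).
$$
As $p<2$, this contradicts maximality. Hence $\cL_\Gamma$ is exactly the set of these minimizers, and
\begin{equation}\label{Nehari}
c_\Gamma=\min_{\cN_\Gamma}I\qquad(p<2).
\end{equation}

Finally, for any $p$, if $w\in\cL_\Gamma$ then $|w|\in\cL_\Gamma$, so $|w|$ is a solution. By the strong maximum principle $|w|>0$ in $\Omega_\Gamma$. Being continuous, $w$ has one sign in each component. \qed

\medskip
Changing the sign of a component does not change $I$. So, when $\cL_\Gamma$ is nonempty and compact, it is the disjoint union of the nonempty compact sets $\cL_\Gamma^e$.

\section{The $(PS)$ condition for $I_\lambda$}

\begin{lemma}\label{emb}
If $\lambda_n\to\infty$ and $\|u_n\|_{\lambda_n}$ is bounded, then a subsequence converges weakly in $H^1(\R^N)$ and strongly in $L^q(\R^N)$ to some $u\in H$. Moreover,
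$$
\eps_\lambda:=\sup\{|y|_q:y\in Y,\ \|y\|_\lambda\le1\}\to0\quad\mbox{as }\lambda\to\infty.
$$
\end{lemma}

\begin{proof}
Let $u$ be a weak limit. Fatou's lemma gives $\int au^2=0$, so $u=0$ a.e.\ outside $\overline\Omega$, and $u\in H$ because $\Omega$ is smooth. By the H\"older and Sobolev inequalities,
$$
\int_{|x|>R}u_n^2\le\frac C{\lambda_nM_0}+C\,\big|\{a\le M_0\}\setminus B_R\big|^{2/N}.
$$
Together with Rellich's theorem this gives convergence in $L^2$, and by interpolation in $L^q$. If all $u_n$ lie in $Y$, then $u$ is orthogonal to $H$, so $u=0$.
\end{proof}

\begin{proposition}\label{PS}
Given $M>0$, the following holds for all large $\lambda$. Every sequence with $\|u_n\|_\lambda\le M$ and $I_\lambda'(u_n)\to0$ has a convergent subsequence in $E_\lambda$.
\end{proposition}

\begin{proof}
We may assume that $v_n=u_n-u\to0$ weakly and a.e., and that $\|v_n\|_\lambda\to\ell\le2M$. Then $|v_n|^p\rightharpoonup0$ and $|u|^{p-1}|v_n|\to0$ in $L^{q/p}$. Since $I_\lambda'(u_n)v_n\to0$,
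$$
\|v_n\|_\lambda^2\le C\,D\big(|v_n|^p+|u|^p,\ |v_n|^p+|u|^{p-1}|v_n|\big)+o(1)\le C|v_n|_q^{2p}+o(1),
$$
with $C$ independent of $\lambda$. The component of $v_n$ in $H$ tends to zero in $L^q$. Therefore $\ell^2\le C\eps_\lambda^{2p}\ell^{2p}$, and $\ell=0$ as soon as $C\eps_\lambda^{2p}(2M)^{2p-2}<1$.
\end{proof}

\section{The $(PS)_\infty$ condition}

Write $h=u_X+u_Z$. By Lemma \ref{emb} and the uniform continuity of $\Phi$ and $\Phi'$, as $\lambda\to\infty$ we have
\begin{equation}\label{split}
\Phi(u)=\Phi(h)+o(1),\qquad\big\|\nabla I_\lambda(u)-\nabla I(h)-u_Y\big\|_\lambda=o(1),
\end{equation}
uniformly for $\|u\|_\lambda\le M$.

\begin{proposition}\label{PSinf}
Let $\lambda_n\to\infty$, let $\|u_n\|_{\lambda_n}$ be bounded, and let $\|\nabla I_{\lambda_n}(u_n)\|_{\lambda_n}\to0$. Then, along a subsequence, $\|u_n-u\|_{\lambda_n}\to0$ and $I_{\lambda_n}(u_n)\to I(u)$, where $u\in H$ is a critical point of $I$.
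\end{proposition}

\begin{proof}
By \eqref{split} and orthogonality, $\|(u_n)_Y\|_{\lambda_n}\to0$ and $\nabla I(h_n)\to0$. As $\nabla I$ is a compact perturbation of the identity, a subsequence of $(h_n)$ converges in $H$.
\end{proof}

We record two more consequences of \eqref{split}. Define the isometric involution
$$
\iota(u)=u_X-u_Z+u_Y.
$$
Since $|u_X-u_Z|=|u_X+u_Z|$ pointwise,
\begin{equation}\label{almost}
\sup_{\|u\|_\lambda\le M}|\Phi(\iota u)-\Phi(u)|\to0\quad\mbox{as }\lambda\to\infty.
\end{equation}
Next, let $(\zeta_i)$ be an orthonormal basis of $Z$, with the convention that all $\zeta_i=0$ if $Z=\{0\}$. Put $\Pi_nu=(\langle u_Z,\zeta_i\rangle)_{i\le n}\in\R^n$. The embedding of $Z$ in $L^q$ is compact. Hence, for given $M,\eps>0$, there is $n$ such that for all large $\lambda$
\begin{equation}\label{tail}
\|u\|_\lambda\le M,\quad|\Pi_nu|<1/n\quad\Longrightarrow\quad|\Phi(u)-\Phi(u_X)|\le\eps.
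\end{equation}

\section{Further propositions for $c_\Gamma$}

In this section and the next, the hypotheses of Theorem \ref{T2} are in force. We use the following form of the {\L}ojasiewicz--Simon inequality.

\begin{proposition}[{\cite[Theorem 2]{FM}}]\label{LS}
Let $\cX$ be a Banach space with a continuous inner product. Let $f$ be a $C^2$ function near $w\in\cX$ such that $f'(u)\phi=\langle\cG(u),\phi\rangle$, where $\cG$ is real analytic with values in $\cX$. If $\cG(w)=0$ and $\cG'(w)$ is Fredholm of index zero, there are $C>0$ and $\theta\in[\frac12,1)$ such that $|f(u)-f(w)|^\theta\le C\|\cG(u)\|_\cX$ near $w$.
\end{proposition}

\begin{proposition}\label{isol}
There is a neighbourhood of $\cL_\Gamma$ in $H$ in which every critical point of $I$ at the level $c_\Gamma$ belongs to $\cL_\Gamma$.
\end{proposition}

\begin{proof}
Otherwise there are critical points $u_n\notin\cL_\Gamma$ with $I(u_n)=c_\Gamma$ and $u_n\to w\in\cL_\Gamma$. Put $v_n=(u_n)_X$ and $z_n=(u_n)_Z$. For large $n$ we have $\Gamma(v_n)=\Gamma$. So $z_n\ne0$, since otherwise $u_n\in\cL_\Gamma$.

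Let $p\ge2$. Since $u_n\in\cM_{\Gamma(u_n)}$, the point $\mathbf1$ is the only maximum point of $G_{u_n}$ on $[0,\infty)^{\Gamma(u_n)}$. Restricting to the face on which $s_j=0$ for $j\notin\Gamma$, and using \eqref{Psi}, we get $I(u_n)>\Psi(v_n)\ge c_\Gamma$. This is a contradiction.

Let $p<2$. After changing the signs of some components, $w>0$ in $\Omega_\Gamma$. By Lemma \ref{reg}, $u_n\to w$ in $C^1(\overline\Omega)$. Set $\tau_n=|z_n|_p^p$, so that $0<\tau_n\to0$. Then
$$
\Phi(z_n)\le C|z_n|_\infty^p\tau_n=o(\tau_n),\qquad D(|v_n|^p,|z_n|^p)\ge L^{-\mu}|v_n|_p^p\,\tau_n.
$$
The equation $I'(u_n)z_n=0$ reads $\|z_n\|^2=D(|v_n|^p,|z_n|^p)+\Phi(z_n)$. Hence, for some $c_1>0$ and all large $n$,
\begin{equation}\label{gap}
I(v_n)-c_\Gamma=I(v_n)-I(u_n)=\Big(\frac1p-\frac12\Big)D(|v_n|^p,|z_n|^p)-\frac{p-1}{2p}\Phi(z_n)\ge c_1\tau_n.
\end{equation}

Let $\cX$ be the space of functions in $C^1(\overline{\Omega_\Gamma})$ vanishing on the boundary, with the inner product of $H$. By Hopf's lemma, $\phi\mapsto\phi/w$ is bounded from $\cX$ to $L^\infty(\Omega_\Gamma)$. Thus, for $s>0$, the map $\phi\mapsto(w+\phi)^s=w^s(1+\phi/w)^s$ is analytic from a small ball of $\cX$ to $L^\infty(\Omega_\Gamma)$. Convolution with $K$ is bounded on $L^\infty(\Omega_\Gamma)$, and the Dirichlet inverse $(-\Delta+b)^{-1}:L^\infty(\Omega_\Gamma)\to\cX$ is compact. So Proposition \ref{LS} applies at $w$ to $f=I$ and
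$$
\cG(u)=u-(-\Delta+b)^{-1}\big[(K*u^p)u^{p-1}\big].
$$
The equation for $u_n$ in $\Omega_\Gamma$ gives $\cG(v_n)=(-\Delta+b)^{-1}[(K*|z_n|^p)v_n^{p-1}]$. Since $K*|z_n|^p\le d_0^{-\mu}\tau_n$ in $\Omega_\Gamma$, we have $\|\cG(v_n)\|_\cX\le C\tau_n$. Therefore $|I(v_n)-c_\Gamma|\le C\tau_n^{1/\theta}=o(\tau_n)$, which contradicts \eqref{gap}.
\end{proof}

The next lemma provides the intersection property.

\begin{lemma}\label{link}
Let $w\in\cL_\Gamma$ and $r>0$. There are a closed Euclidean ball $B$ and a continuous map $\gamma_0:B\to X$ such that $\|\gamma_0-w\|\le r$ and $I(\gamma_0)\le c_\Gamma$ on $B$, $I(\gamma_0)<c_\Gamma$ on $\partial B$, and the following holds for every $n$. Let $\gamma:S^n\times B\to X$ and $f:S^n\times B\to\R^n$ be continuous, with
$$
\gamma(-\xi,t)=\gamma(\xi,t),\qquad f(-\xi,t)=-f(\xi,t),\qquad\Gamma(\gamma(\xi,t))=\Gamma,
$$
and with $\gamma(\xi,t)=\gamma_0(t)$ for $t\in\partial B$. Then there is a point at which $f=0$ and $I(\gamma)\ge c_\Gamma$.
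\end{lemma}

\begin{proof}
Let $B$ be a small ball centred at $0\in\R^l$. If $p<2$, take $l=1$ and
$$
\gamma_0(t)=(1+t)w,\qquad g=-I'(\gamma)\gamma.
$$
If $p\ge2$, take $l=|\Gamma|$ and
$$
\gamma_0(t)=\sum_j(1+t_j)^{1/p}w_j,\qquad g_j=-\frac{I'(\gamma)\gamma_j}{1+t_j}\quad(j\in\Gamma).
$$
In both cases $t=0$ is the strict maximum point of $I(\gamma_0(t))$. Also $g(\xi,t)\cdot t>0$ for $t\in\partial B$. This is immediate if $p<2$. If $p\ge2$, it follows from strict concavity, because $g=-p\nabla G_w(\mathbf1+t)$ on the boundary. At a zero of $g$ we have $I(\gamma)\ge c_\Gamma$, by \eqref{Nehari} or by the definition of $c_\Gamma$.

The pair $(f,g)$ is a section of a vector bundle of rank $n+l$ over the compact $(n+l)$-manifold $\R P^n\times B$. The linear homotopy from it to the section $((\xi_1,\dots,\xi_n),t)$ has no zeros on the boundary. The latter section has exactly one zero, which is transversal. By the homotopy invariance of the mod $2$ intersection number, $(f,g)$ has a zero.
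\end{proof}

We also need a way to obtain an equivariant map from a deformation that is not equivariant.

\begin{lemma}\label{cube}
Let $\iota$ be a continuous involution of a metric space $U$. Let $J,F:U\to\R$ satisfy $|J\circ\iota-J|\le\delta$ and $|F\circ\iota-F|\le\delta$, where $2(n+1)\delta\le\eps$. Let $(\eta_\tau)_{0\le\tau\le1}$ be a homotopy of $U$ with $\eta_0=\mathrm{id}$, $J\circ\eta_\tau\le J$, $F\circ\eta_\tau\le F$ and
\begin{equation}\label{descent}
F(u)\le c+2\eps\quad\Longrightarrow\quad J(\eta_1u)\le c-3\eps.
\end{equation}
Put $A=\{u\in U:\iota u=u,\ F(u)\le c+\eps\}$. Then there is a continuous map $T:S^n\times A\to U$ with
$$
T(-\xi,u)=\iota T(\xi,u),\qquad J(T(\xi,u))\le c-2\eps.
$$
If $u\in A$ is fixed by all $\eta_\tau$, then $T(\xi,u)=u$. If $U$ is a symmetric subset of a normed space and $\iota$ and the $\eta_\tau$ are odd, then $T$ is odd in $u$.
\end{lemma}

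\begin{proof}
Define $\eta_{-\tau}=\iota\eta_\tau\iota$ for $0\le\tau\le1$. This identity then holds for all $\tau\in[-1,1]$, and each $\eta_\tau$ increases $J$ and $F$ by at most $2\delta$. Identify $S^n$ radially with the boundary of $[-1,1]^{n+1}$, and set
$$
T(\xi,u)=\eta_{\xi_{n+1}}\circ\dots\circ\eta_{\xi_1}(u).
$$
Then $T(-\xi,u)=\iota T(\xi,\iota u)=\iota T(\xi,u)$. Since some $\xi_i$ equals $\pm1$, the map $\eta_1$ occurs in the composition. Just before it acts, $F\le c+\eps+(2n+1)\delta\le c+2\eps$. Just after, $J\le c-3\eps$, and the remaining maps increase $J$ by at most $(2n+1)\delta\le\eps$. The last two assertions follow from the formula for $T$.
\end{proof}

\section{Proof of Theorem \ref{T2}}

Put $c=c_\Gamma$ and $d(u)=\min_{w\in\cL_\Gamma^e}\|u-w\|_\lambda$. Note that $d(\iota u)=d(u)$. For $r>0$ let
$$
U=\{u\in E_\lambda:d(u)\le3r\}.
$$
This set is invariant under $\iota$ and is bounded independently of $\lambda$. By compactness and Proposition \ref{isol}, we may take $r$ so small that $\Gamma(u_X)=\Gamma$ for all $u\in U$, and that every critical point of $I$ in $U\cap H$ at the level $c$ lies in $\cL_\Gamma^e$. Since $r$ is arbitrarily small, the theorem is a consequence of the next proposition.

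\begin{proposition}
For all large $\lambda$, the functional $I_\lambda$ has a critical point in $U$.
\end{proposition}

\begin{proof}
{\it Step 1: the constants.} By Proposition \ref{PSinf} and the choice of $r$, there is $\alpha>0$ such that for all large $\lambda$
\begin{equation}\label{barrier}
r\le d(u)\le3r,\quad|I_\lambda(u)-c|\le\alpha\quad\Longrightarrow\quad\|I_\lambda'(u)\|\ge\alpha.
\end{equation}
Fix $w\in\cL_\Gamma^e$ and take $\gamma_0$ from Lemma \ref{link}. Choose $\eps>0$ with
$$
4\eps\le\alpha,\qquad10\eps\le\alpha r,\qquad I(\gamma_0)\le c-4\eps\ \mbox{ on }\partial B.
$$
Choose $n$ so that \eqref{tail} holds on $U$ for this $\eps$. Now let $\lambda$ be so large that \eqref{tail}, \eqref{barrier} and Proposition \ref{PS} hold on $U$, and that
$$
2(n+1)\sup_U|I_\lambda\circ\iota-I_\lambda|\le\eps.
$$
The last requirement can be met by \eqref{almost}. Suppose that $U$ contains no critical point. By Proposition \ref{PS}, $\|I_\lambda'\|\ge\kappa$ on $U$ for some $\kappa=\kappa(\lambda)>0$.

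\smallskip
{\it Step 2: the deformation.} Let $V$ be a locally Lipschitz pseudo-gradient field near $U$, normalized so that $\|V\|_\lambda\le1$ and $I_\lambda'(u)V(u)\ge\frac12\|I_\lambda'(u)\|$. Let $\psi:E_\lambda\to[0,1]$ be locally Lipschitz, with
$$
\psi=1\ \mbox{ if }d\le2r\mbox{ and }|I_\lambda-c|\le3\eps,\qquad\psi=0\ \mbox{ if }d\ge3r\mbox{ or }|I_\lambda-c|\ge4\eps.
$$
The flow of $-\psi V$ is global, preserves $U$, and does not increase $J=I_\lambda$. Nor does it increase
$$
F=I_\lambda+\frac{5\eps}r(d-r)_+.
$$
Indeed, this is clear where $d<r$. Where $d\ge r$, \eqref{barrier} shows that the derivative of $F$ along an orbit is a.e.\ at most $-\psi(\alpha/2-5\eps/r)\le0$.

Consider an orbit starting from a point with $F\le c+2\eps$. As long as $I_\lambda>c-3\eps$ on it, we have $d<2r$ and $I_\lambda\le c+2\eps$. So $\psi=1$, and $I_\lambda$ decreases at a rate of at least $\kappa/2$. Hence, if $\eta_\tau$ denotes the flow at time $10\eps\tau/\kappa$, then \eqref{descent} holds.

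\smallskip
{\it Step 3: the contradiction.} Let $T$ be given by Lemma \ref{cube}. We have $\gamma_0(B)\subset A$, and the points of $\gamma_0(\partial B)$ are fixed by the flow. Put $u(\xi,t)=T(\xi,\gamma_0(t))\in U$. The maps $\gamma=u_X$ and $f=\Pi_nu$ satisfy the hypotheses of Lemma \ref{link}. So at some point $\Pi_nu=0$ and $I(u_X)\ge c$. There, by \eqref{tail},
$$
c-2\eps\ge I_\lambda(u)\ge\frac12\|u_X\|^2-\frac1{2p}\Phi(u)\ge I(u_X)-\eps\ge c-\eps,
$$
which is impossible.
\end{proof}

\section{Proof of Theorems \ref{T3} and \ref{T4}}

By the strong maximum principle, a nonzero nonnegative solution of $(C)_\lambda$ is positive. Let $u$ be a positive limit, say $u_n\to u$. Since $\|u_n\|_{\lambda_n}^2=\Phi(u_n)$ is bounded, Proposition \ref{PSinf} shows that $u\in H$ and $I'(u)=0$. For $\phi\in C_c^\infty(\Omega)$, test the equation for $u_n$ with $\phi^2/(u_n+\delta)$. Using Picone's inequality $\nabla u_n\cdot\nabla\big(\phi^2/(u_n+\delta)\big)\le|\nabla\phi|^2$ and letting $\delta\downarrow0$, we obtain
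\begin{equation}\label{picone}
\int_\Omega(K*u_n^p)u_n^{p-2}\phi^2\,dx\le\|\phi\|^2.
\end{equation}

\subsection{Proof of Theorem \ref{T3}}

For $p\ge2$, consider a sequence $u_n=u_{\lambda_n}$, with $\lambda_n\to\infty$, whose negative parts $u_n^-$ are nonzero. We may assume that $u_n\to w\in\cL_\Gamma$ with $w>0$ in $\Omega_\Gamma$. Testing the equation with $u_n^-$ gives
\begin{equation}\label{neg}
\|u_n^-\|_{\lambda_n}^2=D(|u_n|^p,(u_n^-)^p).
\end{equation}

(i) The right-hand side of \eqref{neg} is at most $C|u_n^-|_q^{p-2}\|u_n^-\|_{\lambda_n}^2$. Since $|u_n^-|_q\to0$, no such sequence exists when $p>2$.

(iii) The first assertion follows by letting $n\to\infty$ in \eqref{picone}. For the converse, take a sequence as above and put $\phi_n=u_n^-/\|u_n^-\|_{\lambda_n}$. By Lemma \ref{emb} and \eqref{neg}, a subsequence converges in $L^q$ to some $\phi\in H$ with
$$
\|\phi\|^2\le1=D(w^2,\phi^2).
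$$
From $\phi_nu_n^+=0$ we get $\phi w=0$, so $0\ne\phi\in Z$. Hence $\sigma_j(w)\le0$ for some $j\notin\Gamma$, contrary to the assumption.

(ii) If the positive limit $u$ is nonzero, then in \eqref{picone} the factor $K*u_n^p$ is bounded below on $\Omega$ by a positive constant. Fatou's lemma gives $\int u^{p-2}\phi^2<\infty$ for all $\phi\in C_c^\infty(\Omega)$. Since $p<2$, the function $u$ cannot vanish on any well, and so $u>0$ in $\Omega$.

If $\Gamma=\{1,\dots,k\}$, minimize $I_\lambda$ on its Nehari manifold. The infimum is at most $c_\Gamma$. For large $\lambda$ it is attained, by Ekeland's principle and Proposition \ref{PS}, and the absolute value of a minimizer is a positive solution $u_\lambda$. The norms $\|u_\lambda\|_\lambda$ are bounded above and away from zero. By Proposition \ref{PSinf} and \eqref{Nehari}, every limit point is a nonnegative element of $\cL_\Gamma$, and the convergence is as in Theorem \ref{T2}. \qed

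\subsection{Proof of Theorem \ref{T4}}

(i) Put $\nu=\min_j\nu_j$ and $S=\sum_jc_{\{j\}}$. Let $u$ be a critical point of $I$ with $I(u)\le S$ and $u_j=0$. Then $\|u\|^2\le4S$, so in $\Omega_j$ we have $K*u^2\le d_0^{-\mu}|u|_2^2\le4Sd_0^{-\mu}\nu^{-1}<\nu$. Thus
\begin{equation}\label{stable}
I'(u)=0,\quad I(u)\le S,\quad u_j=0\quad\Longrightarrow\quad\sigma_j(u)>0.
\end{equation}
Evaluating $\Psi$ at a sum of elements of the sets $\cL_{\{j\}}$, $j\in\Gamma$, and dropping the interaction terms, we see that $\min\Psi\le S$. Let $v$ be a minimizer and let $u=\pi(v)$, which is a critical point by Lemma \ref{min}. If $s_j(v)=0$ for some $j\in\Gamma$, then $\partial_jG_v(s(v))\le0$, that is, $\|v_j\|^2\le D(u^2,v_j^2)$. This contradicts \eqref{stable}. Hence $u\in\cL_\Gamma$ and $c_\Gamma\le S$.

By Lemma \ref{reg}, any sequence in $\cL_\Gamma$ has a subsequence $w_n\to w$ in $C^1(\overline\Omega)$. For $j\in\Gamma$ we have $\sigma_j(w_n)=0$, because $|w_n|$ is a positive eigenfunction in $\Omega_j$. So $\sigma_j(w)=0$, and $w_j\ne0$ by \eqref{stable}. Thus $\cL_\Gamma$ is compact. Positivity follows from \eqref{stable} and Theorem \ref{T3}(iii).

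(ii) Let $u$ be a positive limit, or an element of $\cL_\Gamma$ with $1\in\Gamma$. In both cases $I'(u)=0$ and
$$
0\le\sigma_1(u)\le\nu_1-L^{-\mu}|u|_2^2.
$$
The inequalities of H\"older and Hardy give, for every $y\in\R^N$,
$$
\int\frac{u_j(x)^2}{|x-y|^\mu}\,dx\le\Big(\frac2{N-2}\Big)^\mu|\nabla u_j|_2^\mu\,|u_j|_2^{2-\mu}\le\Big(\frac2{N-2}\Big)^\mu\nu_j^{\mu/2-1}\|u_j\|^2.
$$
Multiplying by $u(y)^2$ and integrating, we find
$$
\|u_j\|^2=D(u^2,u_j^2)\le\Big(\frac{2L}{N-2}\Big)^\mu\nu_1\,\nu_j^{\mu/2-1}\|u_j\|^2.
$$
By the hypothesis, $u_j=0$ for all $j\ge2$. \qed

\section{Proof of Theorem \ref{T5}}

In this section $p=2$, and so $\mu<4$. We have
$$
I_\lambda''(u)[\phi,\phi]=\|\phi\|_\lambda^2-Q_u(\phi),\qquad Q_u(\phi)=D(u^2,\phi^2)+2D(u\phi,u\phi).
$$
The inequality $2|u(x)\phi(x)u(y)\phi(y)|\le u(x)^2\phi(y)^2+u(y)^2\phi(x)^2$ shows that $0\le Q_u(\phi)\le3D(u^2,\phi^2)$. In particular, $Q_u$ is a compact form on $E_\lambda$. For $u\in X$, let $m^*(u)$ be the largest dimension of a subspace of $X$ on which $I''(u)\le0$.

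Put $R(v)=\|v\|_\lambda^2\,\Phi(v)^{-1/2}$ for $v\ne0$. If $\|v\|_\lambda=1$, then $R'(v)=2I_\lambda'(R(v)v)$. So the critical points of $R$ on the unit sphere correspond to the nonzero solutions $u=R(v)v$, with $\|u\|_\lambda=R(v)$. At such a point, $R''(v)$ is a positive multiple of $I_\lambda''(u)$ on the tangent space.

Let $W$ be one of the spaces $X$, $H$, $E_\lambda$. Let $P(W)$ be its projective space, and let $\omega$ generate $H^1(P(W);\Z_2)$. Define
$$
\Lambda_m(W)=\inf\big\{t:\ \omega^m\ne0\mbox{ on }\{R<t\}\subset P(W)\big\}.
$$
This is the minimax value of $R$ over the cycles representing the nonzero class of $H_m(P(W);\Z_2)$. It is at most the maximum of $R$ on any $(m+1)$-dimensional subspace, and $\Lambda_m(E_\lambda)\le\Lambda_m(H)$.

We use two known results. The first is the Morse index estimate for homological minimax values \cite{Viterbo}, \cite[Chapter 10]{Gh}.
\begin{enumerate}
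\item[(M)] Let $c$ be the finite minimax value of a smooth function on a complete Hilbert manifold over a nonzero homology class of degree $m$. Assume the Palais--Smale condition at the levels near $c$, and that the Hessian is Fredholm at the critical points. Then there is a critical point at the level $c$ whose Hessian is nonpositive on an $m$-dimensional subspace.
\end{enumerate}
The second consists of the Cwikel--Lieb--Rozenblum bound and Weyl's law \cite{BS,FLW}. For $V\in L^{N/2}(\Omega_\Gamma)$, let $\mathsf n(V)$ be the number of negative Dirichlet eigenvalues of $-\Delta-V$ in $\Omega_\Gamma$.
\begin{enumerate}
\item[(W)] One has $\mathsf n(V)\le C_N\int V_+^{N/2}$, and $t^{-N/2}\mathsf n(tV)\to\kappa_N\int V_+^{N/2}$ as $t\to\infty$, where $\kappa_N=(2\pi)^{-N}|B_1|$.
\end{enumerate}

\begin{lemma}\label{weyl}
Given $\Gamma$ and $M>0$, the following holds for all large $m$. If $u\in X$ is a critical point of $I$ with $\|u\|\le\Lambda_m(X)$ and $m^*(u)\ge m$, then $\Gamma(u)=\Gamma$ and $\|u\|\ge M$.
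\end{lemma}

\begin{proof}
{\it Step 1: an extremal density.} Let $s=(N-\mu)/2$. The form $D$ is a Hilbert scalar product on $\dot H^{-s}(\R^N)$, and $\rho\mapsto K*\rho$ maps this space boundedly into $\dot H^s(\R^N)\subset L^{2N/\mu}(\R^N)$. Since $N/2<2N/\mu$, the map is compact into $L^{N/2}(\Omega_\Gamma)$.

Let $\mathcal R$ be the closure in $\dot H^{-s}$ of the set of bounded functions $\rho\ge0$ which vanish outside $\Omega_\Gamma$ and satisfy $D(\rho,\rho)\le1$. This set is weakly compact, so
$$
\Theta(\rho)=\int_{\Omega_\Gamma}(K*\rho)^{N/2}\,dx
$$
attains a maximum $\Theta_*>0$ on it. We claim that every maximizer $\rho$ is a function which is positive a.e.\ in $\Omega_\Gamma$.

Let $f=(K*\rho)^{N/2-1}1_{\Omega_\Gamma}$, which lies in $L^{N/(N-2)}(\Omega_\Gamma)\subset\dot H^{-s}$. Put $\tilde\rho=f/D(f,f)^{1/2}\in\mathcal R$. By the inequalities of Cauchy--Schwarz and H\"older,
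$$
\Theta_*=D(\rho,f)\le D(f,f)^{1/2}=\int(K*\tilde\rho)f\,dx\le\Theta(\tilde\rho)^{2/N}\Theta_*^{1-2/N}\le\Theta_*.
$$
So equality holds in the Cauchy--Schwarz inequality, and $\rho=\tilde\rho$. Then $K*\rho>0$ everywhere, and the definition of $f$ proves the claim.

\smallskip
{\it Step 2: an upper bound for the levels.} Let $\rho\in\mathcal R$ be bounded and nonzero, and put $V=K*\rho$. This function has a positive lower bound on $\Omega_\Gamma$. If $\mathsf n(tV)\ge m+1$, then on some $(m+1)$-dimensional subspace of $X$
$$
\|\phi\|^2\le(t+C)\int V\phi^2\,dx\le(t+C)\Phi(\phi)^{1/2},
$$
where $C$ depends only on $b$ and $V$. Hence $\Lambda_m(X)\le t+C$. By (W) and the density of such $\rho$,
\begin{equation}\label{upper}
\liminf_{m\to\infty}m\,\Lambda_m(X)^{-N/2}\ge\kappa_N\Theta_*.
\end{equation}

{\it Step 3: an upper bound for the index.} Let $u_n$ satisfy the hypotheses of the lemma with $m=m_n\to\infty$. Put
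$$
t_n=\|u_n\|,\qquad\rho_n=u_n^2/t_n,\qquad V_n=K*\rho_n.
$$
As $\Phi(u_n)=t_n^2$, we have $D(\rho_n,\rho_n)=1$ and $\rho_n\in\mathcal R$. Also $|\rho_n|_1\le L^{\mu/2}$. By (W), $m_n\le\mathsf n(3t_nV_n)\le Ct_n^{N/2}$, so $t_n\to\infty$. Passing to a subsequence, $\rho_n\rightharpoonup\rho\in\mathcal R$ and $V_n\to V=K*\rho$ in $L^{N/2}(\Omega_\Gamma)$.

Fix $\eps\in(0,1)$. Approximating a truncation of $K$ uniformly on $\overline{B_L}$, we find even polynomials $P$ for which $K_1=|K-P|1_{B_L}$ satisfies $K_1\le2K$ and has arbitrarily small $L^1$ norm. The functions $U_n=K_1*\rho_n$ are then small in $L^1$ and bounded in $L^{2N/\mu}$, uniformly in $n$. By interpolation we can fix $P$ so that $|U_n|_{N/2}\le\eps^2$ for all $n$.

Suppose that $u_n\phi$ is orthogonal to all polynomials of degree at most $\deg P$. This imposes a number $n_P$ of linear conditions on $\phi$, independent of $n$. Then $P(x-y)$ contributes nothing to $D(u_n\phi,u_n\phi)$, and therefore
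$$
Q_{u_n}(\phi)\le t_n\int(V_n+2U_n)\phi^2\,dx.
$$
Splitting $-\Delta$ into $(1-\eps)(-\Delta)$ and $\eps(-\Delta)$, we obtain
$$
m^*(u_n)\le n_P+\mathsf n\Big(\frac{t_nV}{1-\eps}\Big)+\mathsf n\Big(\frac{t_n(V_n-V+2U_n)}\eps\Big).
$$
We apply Weyl's law to the second term and the Cwikel--Lieb--Rozenblum bound to the third. Letting $n\to\infty$ and then $\eps\to0$ gives
$$
\limsup_{n\to\infty}m^*(u_n)\,t_n^{-N/2}\le\kappa_N\Theta(\rho).
$$
Since $m^*(u_n)\ge m_n$ and $t_n\le\Lambda_{m_n}(X)$, comparison with \eqref{upper} shows that $\Theta(\rho)=\Theta_*$. By Step 1, $\rho>0$ a.e.\ in each $\Omega_j$, $j\in\Gamma$. Thus $\Gamma(u_n)=\Gamma$ for large $n$. This applies to a subsequence of any such sequence, so the lemma follows.
\end{proof}

\subsection{Proof of part (i)}

Take $\Gamma=\{1,\dots,k\}$, so that $X=H$, and fix $m$ as in Lemma \ref{weyl}. For large $\lambda$, Proposition \ref{PS} and (M) give a solution $u_\lambda$ with $\|u_\lambda\|_\lambda=\Lambda_m(E_\lambda)\le\Lambda_m(H)$. They also give orthonormal $\phi_{\lambda,1},\dots,\phi_{\lambda,m}\in E_\lambda$ on whose span $Q_{u_\lambda}\ge\|\cdot\|_\lambda^2$.

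Let $\lambda_n\to\infty$. By Proposition \ref{PSinf} and Lemma \ref{emb}, along a subsequence $u_{\lambda_n}$ converges to a critical point $u$ of $I$, and $\phi_{\lambda_n,i}\to\phi_i\in H$ weakly in $H^1$ and strongly in $L^q$. For each unit vector $t\in\R^m$,
$$
Q_u\Big(\sum_it_i\phi_i\Big)\ge1\ge\Big\|\sum_it_i\phi_i\Big\|^2.
$$
So the $\phi_i$ are linearly independent and $m^*(u)\ge m$. Since $\|u\|\le\Lambda_m(H)$, Lemma \ref{weyl} gives $\Gamma(u)=\{1,\dots,k\}$ and $\|u\|\ge M$. \qed

\subsection{Proof of part (ii)}

Let $I^\beta(u)=I(u)+\frac12\sum_j\beta_j|u_j|_2^2$.

\begin{lemma}\label{generic}
For almost every $\beta\in(0,\infty)^k$, any two critical points $u,u'\in H$ of $I^\beta$ with $I^\beta(u)=I^\beta(u')$ satisfy $\Gamma(u)=\Gamma(u')$.
\end{lemma}

\begin{proof}
Consider an analytic function on an open subset of a separable Hilbert space, whose Hessian is Fredholm at the critical points. By Proposition \ref{LS} it is locally constant on its critical set, so it has only countably many critical values (compare \cite{FNSS}).

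Let $N_j$ be the set of $\beta$ for which there are critical points $u,u'$ of $I^\beta$ at the same level with $u_j\ne0=u_j'$. By the compactness of bounded sets of critical points, $N_j$ is an $F_\sigma$ set. By Fubini's theorem it suffices to show that, for fixed $(\beta_i)_{i\ne j}$, only countably many $\beta_j$ give a point of $N_j$.

The common level $c$ is a critical value of $I^\beta$ on $H_0^1(\Omega\setminus\Omega_j)$. So it belongs to a countable set which does not depend on $\beta_j$. Fix such a $c$. On $\{u\in H:u_j\ne0\}$ define an analytic function $g$ by requiring that $I^\beta(u)=c$ when $\beta_j=g(u)$. For this value of $\beta_j$,
$$
g'(u)=-2|u_j|_2^{-2}(I^\beta)'(u),
$$
and at critical points $g''(u)=-2|u_j|_2^{-2}(I^\beta)''(u)$, which is Fredholm. The values of $\beta_j$ in question are critical values of $g$, so they form a countable set.
\end{proof}

Fix $\beta$ as in Lemma \ref{generic}, and absorb it into $b$. By part (i) we may assume that $\Gamma\ne\{1,\dots,k\}$. Take $m$ as in Lemma \ref{weyl} and put $\Lambda=\Lambda_m(X)$. By (M) and Lemma \ref{weyl}, $I$ has a critical point $u$ with $\|u\|=\Lambda\ge M$ and $\Gamma(u)=\Gamma$. Critical points satisfy $I(u)=\|u\|^2/4$, so by Lemma \ref{generic} every critical point of $I$ of norm $\Lambda$ has $\Gamma(u)=\Gamma$. In view of Proposition \ref{PSinf}, it remains to prove the following claim.

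\smallskip
{\it For every small $\eps>0$ and all large $\lambda$, the function $R$ on the unit sphere $U$ of $E_\lambda$ has a critical value in $[\Lambda-4\eps,\Lambda+4\eps]$.}

\smallskip
By \eqref{tail} there is $n$ such that, for large $\lambda$ and $u\in U$,
\begin{equation}\label{proj}
R(u)\le\Lambda-2\eps,\quad|\Pi_nu|<1/n\quad\Longrightarrow\quad u_X\ne0,\quad R(u_X)<\Lambda-\eps.
\end{equation}
Put $J=F=\min\{R,\Lambda+1\}$. On $U$ this is a Lipschitz function of $\Phi$. So \eqref{almost} gives $2(n+1)|J\circ\iota-J|\le\eps$ for large $\lambda$.

Suppose that the claim fails for such a $\lambda$. Proposition \ref{PS} and the standard deformation lemma for even functions provide an odd homotopy $\eta$ satisfying the hypotheses of Lemma \ref{cube} with $c=\Lambda$. Restrict the resulting map $T$ to $S^n\times A_0$, where
$$
A_0=\{v\in X:\|v\|=1,\ R(v)<\Lambda+\eps\}.
$$
Let $\alpha$ be the restriction of $\omega$ to $A_0/\pm$, so that $\alpha^m\ne0$. Let $\vartheta$ generate $H^1(\R P^n;\Z_2)$.

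The map $f=\Pi_nT$ is odd in $\xi$ and odd in $v$. It is therefore a section, over $\R P^n\times(A_0/\pm)$, of the sum of $n$ copies of the line bundle whose first Stiefel--Whitney class is $\vartheta+\alpha$. Hence $(\vartheta+\alpha)^n$ vanishes on the open set $\{f\ne0\}$. On the other hand, $(\vartheta+\alpha)^n\alpha^m\ne0$, because its K\"unneth component $\vartheta^n\alpha^m$ is nonzero. The open sets $\{f\ne0\}$ and $O=\{|f|<1/n\}$ cover the product, so $\alpha^m$ does not vanish on $O$.

The component $T_X$ is even in $\xi$ and odd in $v$. By \eqref{proj} it induces a map from $O$ to $\{R<\Lambda-\eps\}\subset P(X)$, and this map pulls $\omega$ back to $\alpha$. Thus $\omega^m\ne0$ on $\{R<\Lambda-\eps\}$, which contradicts the definition of $\Lambda$. This proves the claim and the theorem. \qed

\begin{thebibliography}{99}\small
\bibitem{ANY} C.~O. Alves, A.~B. N\'obrega, M. Yang, Multi-bump solutions for Choquard equation with deepening potential well, Calc. Var. Partial Differential Equations 55 (2016); arXiv:1510.01409.
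\bibitem{BB} A. Bahri, H. Berestycki, A perturbation method in critical point theory and applications, Trans. Amer. Math. Soc. 267 (1981).
\bibitem{BL} A. Bahri, P.-L. Lions, Morse index of some min-max critical points I, Comm. Pure Appl. Math. 41 (1988).
\bibitem{BW} T. Bartsch, Z.-Q. Wang, Multiple positive solutions for a nonlinear Schr\"odinger equation, Z. Angew. Math. Phys. 51 (2000).
\bibitem{BS} M.~Sh. Birman, M.~Z. Solomyak, Quantitative Analysis in Sobolev Imbedding Theorems and Applications to Spectral Theory, Amer. Math. Soc., 1980.
\bibitem{CT} S. Cingolani, K. Tanaka, Semi-classical states for the nonlinear Choquard equations: existence, multiplicity and concentration at a potential well, Rev. Mat. Iberoam. 35 (2019).
\bibitem{DL} M. Degiovanni, S. Lancelotti, Perturbations of even nonsmooth functionals, Differential Integral Equations 8 (1995).
\bibitem{DT} Y. Ding, K. Tanaka, Multiplicity of positive solutions of a nonlinear Schr\"odinger equation, Manuscripta Math. 112 (2003).
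\bibitem{FM} P.~M.~N. Feehan, M. Maridakis, {\L}ojasiewicz--Simon gradient inequalities for analytic and Morse--Bott functions on Banach spaces, J. Reine Angew. Math. 765 (2020); arXiv:1510.03817.
\bibitem{FS} E. Feireisl, F. Simondon, Convergence for semilinear degenerate parabolic equations in several space dimensions, J. Dynam. Differential Equations 12 (2000).
\bibitem{FLW} R.~L. Frank, A. Laptev, T. Weidl, Schr\"odinger Operators: Eigenvalues and Lieb--Thirring Inequalities, Cambridge Univ. Press, 2023.
\bibitem{FNSS} S. Fu\v c\'ik, J. Ne\v cas, J. Sou\v cek, V. Sou\v cek, Spectral Analysis of Nonlinear Operators, Lecture Notes in Math. 346, Springer, 1973.
\bibitem{GS} M. Ghimenti, J. Van Schaftingen, Nodal solutions for the Choquard equation, J. Funct. Anal. 271 (2016).
\bibitem{Gh} N. Ghoussoub, Duality and Perturbation Methods in Critical Point Theory, Cambridge Univ. Press, 1993.
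\bibitem{GH} L. Guo, T. Hu, Multi-bump solutions for nonlinear Choquard equation with potential wells and a general nonlinearity, Acta Math. Sci. Ser. B 40 (2020).
\bibitem{JR} C. Ji, V.~D. R\u adulescu, Multi-bump solutions for the nonlinear magnetic Choquard equation with deepening potential well, J. Differential Equations 306 (2022).
\bibitem{Lieb} E.~H. Lieb, Existence and uniqueness of the minimizing solution of Choquard's nonlinear equation, Studies in Appl. Math. 57 (1977).
\bibitem{LL} E.~H. Lieb, M. Loss, Analysis, 2nd ed., Amer. Math. Soc., 2001.
\bibitem{Lions} P.-L. Lions, The Choquard equation and related questions, Nonlinear Anal. 4 (1980).
\bibitem{MSsemi} V. Moroz, J. Van Schaftingen, Semi-classical states for the Choquard equation, Calc. Var. Partial Differential Equations 52 (2015).
\bibitem{MSguide} V. Moroz, J. Van Schaftingen, A guide to the Choquard equation, J. Fixed Point Theory Appl. 19 (2017).
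\bibitem{Simon} L. Simon, Asymptotics for a class of non-linear evolution equations, with applications to geometric problems, Ann. of Math. 118 (1983).
\bibitem{Tanaka} K. Tanaka, Morse indices at critical points related to the symmetric mountain pass theorem and applications, Comm. Partial Differential Equations 14 (1989).
\bibitem{TZ} H. Tang, Z. Zhu, Multi-bump solutions for the critical Choquard equation with deepening potential well and logarithmic nonlinearity, arXiv:2612.01238.
\bibitem{Viterbo} C. Viterbo, Indice de Morse des points critiques obtenus par minimax, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 5 (1988).
\bibitem{ZYC} H. Zhang, S. Yao, H. Chen, Normalized multi-bump solutions for Choquard equation involving sublinear case, arXiv:2505.06097.
\end{thebibliography}

\end{document}
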